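# Effective Gibbs state for averaged observables of many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective Hamiltonian of a Gibbs state averaged over the free dynamics, for a system of $N$ spins. Its known expansion in the coupling $\lambda$ is not extensive and may converge only for $|\lambda|=O(1/N)$. We resum this expansion with an error $O(\lambda^2N)$ in operator norm, in a range of $\lambda$ independent of $N$. We also derive an asymptotic expansion to all orders in the thermodynamic limit. It departs from the rotating wave approximation already in the first order. For a fixed set of Bohr frequencies the information loss grows only logarithmically with $N$, while the hidden free energy is twice its finite-size perturbative value.

## 1. Introduction

Averaging over fast free oscillations is usually a computational device, as in the rotating wave approximation (RWA). Teretenkov [1] proposed to regard it as a limitation of the measuring apparatus. Equilibrium is then described by an averaged Gibbs state, whose logarithm defines an effective Hamiltonian. For a fixed system he expanded this Hamiltonian in the coupling. The first order gives the RWA Hamiltonian, and the second order determines the information and free energy hidden from the observer. For $N$ particles, however, the second-order term can be of size $N^2$, so the expansion does not describe a macroscopic system at fixed coupling.

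Averaged states of large systems have been studied from other viewpoints. For tensor powers, their regularized relative entropy is the Stein exponent for invariant measurements [2]; see [3, 4] for recent developments. Logarithmic laws and bounds for the entropy gained by averaging are known for product and clustering states [5–7]. Measuring each spin separately turns a high-temperature Gibbs state into a classical Gibbs measure [8]. Logarithms of Toeplitz operators have been analyzed on a fixed finite-dimensional phase space [9]. These results do not give the effective Hamiltonian of an interacting system under collective averaging.

In section 2 we obtain a closed formula for this operator with an explicit extensive error bound. It shows that the correction to the RWA can be of order $|\lambda|N$. In section 3 we give a recursion for all orders of the expansion in the thermodynamic limit and prove that the resulting series is asymptotic.

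In section 4 we estimate the information loss and the hidden free energy uniformly in size and coupling. In section 5 we extend the resummation to the mean force Hamiltonian. Section 6 contains examples. All proofs are in the appendices.

To our knowledge, propositions 1–4 are new. Their proofs use several known ideas:

- Coherent-state symbols are used as in [10].
- Lemma 1 is a polymer estimate of the type used in [8, 11], proved by Dobrushin's induction [12]. The positivity it yields is a form of high-temperature separability [13, 14].
- Lemma 2 adapts the method of bounded differences [15] to the operator logarithm.
- The Poisson bracket of densities comes from mean-field theory [16]. The commutator bound in lemma 3 is standard for Magnus expansions [17].
- The logarithmic bounds in proposition 3 follow classical arguments for parametric families [18].

## 2. Effective Hamiltonian

Let $H=H_0+\lambda H_I$ act on $(\mathbb C^d)^{\otimes N}$, and let $\rho_\beta=Z^{-1}e^{-\beta H}$ with $\beta>0$. Following [1], define

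$$
\mathcal PX=\lim_{T\to\infty}\frac1T\int_0^Te^{iH_0t}Xe^{-iH_0t}dt,\qquad \tilde\rho_\beta=\mathcal P\rho_\beta=Z^{-1}e^{-\beta\tilde H}.
$$

Write $H_I=\sum_{\omega\in\Omega}D_\omega$, where $[H_0,D_\omega]=-\omega D_\omega$ and $\Omega$ is a finite symmetric set containing $0$. With $H_{\rm RWA}=H_0+\lambda D_0$, the series of [1] begins

$$
\tilde H=H_{\rm RWA}-\lambda^2\sum_{\omega\ne0}\frac{\beta\omega+e^{-\beta\omega}-1}{\beta\omega^2}D_\omega D_\omega^\dagger+O(\lambda^3),\tag{1}
$$

where the remainder depends on the system.

We assume that $D_\omega=\sum_LD_{\omega,L}$, where $D_{\omega,L}=D_{-\omega,L}^\dagger$ acts on a nonempty set $L$ of at most $k$ spins, and that

$$
\max_i\sum_{L\ni i}\sum_\omega s_\omega\|D_{\omega,L}\|\le J,\qquad s_\omega=\frac{\sinh(\beta\omega/2)}{\beta\omega/2},\quad s_0=1.\tag{2}
$$

For example, let $H_0$ be a sum of uniformly bounded commuting finite-range terms on a lattice, and let $H_I$ be a few-body interaction of bounded strength per spin. Each term of $H_I$ then has a bounded number of Bohr components, with bounded frequencies and support sizes. So $k$ and $J$ do not depend on $N$. The range of $H_I$ is arbitrary.

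Let $G$ be the closure of $\{(e^{-i\omega t})_{\omega\in\Omega}:t\in\mathbb R\}$. It is a torus whose dimension $r$ is the rank of $\Omega$ over $\mathbb Q$. We write its points as $z=(z_\omega)$. Time averages are integrals with respect to its normalized Haar measure $dz$. Put

$$
K_z=\sum_{\omega\neq0}s_\omega z_\omega D_\omega .
$$

Let $x=(x_1,\dots,x_N)$ be unit vectors in $\mathbb C^d$, with the invariant probability measure $dx$. Define

$$
\operatorname{Op}(f)=d^N\!\int f(x)\bigotimes_i|x_i\rangle\langle x_i|\,dx,\qquad \check X(x)=\operatorname{Tr}X\bigotimes_i\big((d+1)|x_i\rangle\langle x_i|-I\big).
$$

The map $\operatorname{Op}$ is positive and unital. The one-spin identity $d(d+1)\int\langle x|X|x\rangle\,|x\rangle\langle x|\,dx=X+I\operatorname{Tr}X$ gives $\operatorname{Op}(\check X)=X$. Our first result is proved in appendix B.

**Proposition 1.** *Let $0<\eta\le1$, where $\eta=3(8d-4)^k\beta|\lambda|J$. Then for every $N$*

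$$
\Big\|\tilde H-H_{\rm RWA}+\beta^{-1}\operatorname{Op}\Big(\ln\int_Ge^{-\beta\lambda\check K_z}dz\Big)\Big\|\le4\beta^{-1}\eta^2N.\tag{3}
$$

*If $\Omega$ has $m$ positive elements, then also*

$$
\Big\|\tilde H-H_{\rm RWA}-\operatorname{Op}\big(\min_{z\in G}\lambda\check K_z\big)\Big\|\le\beta^{-1}\Big(5\eta^2N+m\ln\frac2\eta\Big),\tag{4}
$$

$$
\Big\|\operatorname{Op}\big(\min_{z\in G}\lambda\check K_z\big)\Big\|\ge\frac{|\lambda|}2\max_{\omega\ne0}s_\omega\|D_\omega\|.\tag{5}
$$

Suppose that $m=o(N)$ and some $D_\omega$ with $\omega\neq0$ has norm of order $N$. By (4) and (5), the correction to $H_{\rm RWA}$ for large $N$ and small $\lambda$ is of order $|\lambda|N$. It is temperature-dependent and is not analytic at $\lambda=0$ in the limit. Thus the limits $\lambda\to0$ and $N\to\infty$ do not commute.

For $\Omega=\{0,\pm\omega\}$ the integral in (3) is a modified Bessel function:

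$$
\tilde H=H_{\rm RWA}-\beta^{-1}\operatorname{Op}\big(\ln I_0(2\beta\lambda s_\omega|\check D_\omega|)\big)+O(\lambda^2N).\tag{6}
$$

This describes the crossover from the quadratic law (1) to the linear law (4) at $|\lambda|\sim1/N$. The order of the remainder cannot be improved (see section 6.1).

## 3. Expansion in thermodynamic limit

Consider a sequence of systems with $N\to\infty$ and fixed $d,k,J,\beta,\Omega$. We take $\lambda>0$, since its sign can be absorbed in $H_I$.

The coefficients of the expansion depend on the densities of the $D_\omega$ and of their nested commutators. To describe them, take the complex free Lie algebra generated by symbols $\xi_\omega$, with the antilinear involution given by $\xi_\omega^*=\xi_{-\omega}$ and $[a,b]^*=[b^*,a^*]$. Choose a basis $a_1,a_2,\dots$ with $a_i^*=a_i$. Substituting $D_\omega$ for $\xi_\omega$ turns $a_i$ into a Hermitian operator $A_i$.

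We regard $a_i$ as a real coordinate representing $A_i/N$, so Lie algebra elements become linear functions. The bracket extends to smooth functions of finitely many coordinates by

$$
[f,g]=\sum_{i,j}\frac{\partial f}{\partial a_i}\frac{\partial g}{\partial a_j}[a_i,a_j].
$$

We say that states $\sigma_N$ have *sharp densities* $\bar a$ if $\operatorname{Tr}\sigma_N(A_i/N-\bar a_i)^2\to0$ for every $i$. For a translation-invariant finite-range model, the product states $\sigma^{\otimes N}$ have this property.

Put $\xi_z(\tau)=\sum_\omega z_\omega e^{-\tau\omega}\xi_\omega$. Let $\kappa_z=\sum_{j\ge1}\lambda^j\kappa_{j,z}$ be the Magnus series for the ordered exponential of $-\lambda\xi_z(\tau)$ over $[-\beta/2,\beta/2]$. Its first terms are

$$
\kappa_{1,z}=-\beta\sum_\omega s_\omega z_\omega\xi_\omega,\qquad \kappa_{2,z}=\frac12\int_{-\beta/2}^{\beta/2}d\tau\int_{-\beta/2}^{\tau}d\tau'\,[\xi_z(\tau),\xi_z(\tau')].\tag{7}
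$$

All $\kappa_{j,z}$ are real because $\xi_z(\tau)^*=\xi_z(-\tau)$. For a real series $\phi=\sum_{j\ge1}\lambda^j\phi_j(a)$, define the symmetric Baker–Campbell–Hausdorff (BCH) series

$$
\mathcal R_z[\phi]=\ln\big(e^{-\phi/2}e^{\kappa_z}e^{-\phi/2}\big)=\kappa_z-\phi-\tfrac1{24}[\phi,[\phi,\kappa_z]]-\tfrac1{12}[\kappa_z,[\kappa_z,\phi]]+\cdots .
$$

Each term has an even number of brackets, so this series is real too.

We call $\bar a$ *regular* if $z\mapsto\kappa_{1,z}(\bar a)$ has a unique global maximum on $G$, and the Hessian there is nondegenerate. For one positive frequency this means $\xi_\omega(\bar a)\ne0$. In general it holds for almost all values of $(\xi_\omega)_{\omega>0}\in\mathbb C^m$. Indeed, the support function of $G\subset\mathbb C^m$ is differentiable almost everywhere, and almost every linear function restricts to a Morse function on $G$.

Near a regular point the maximizer $z_*(a)$ is analytic, and $\lambda^{-1}\mathcal R_z[\phi]$ has a unique formal critical point $z_*+O(\lambda)$. We impose the equation

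$$
\max_{z\in G}\mathcal R_z[\phi]=0,\tag{8}
$$

where the left side means the formal critical value. Its coefficient at $\lambda^j$ is $-\phi_j$ plus an expression involving only $\kappa$ and $\phi_1,\dots,\phi_{j-1}$. Hence (8) determines all $\phi_j$ recursively, as real-analytic functions of finitely many coordinates. In particular,

$$
\phi_1=\kappa_{1,z_*},\qquad\phi_2=\kappa_{2,z_*},
$$

$$
\phi_3=\Big(\kappa_3-\tfrac12\kappa_2'\cdot(\kappa_1'')^{-1}\kappa_2'-\tfrac1{24}[\phi_1,[\phi_1,\kappa_1]]-\tfrac1{12}[\kappa_1,[\kappa_1,\phi_1]]\Big)\Big|_{z=z_*}.
$$

Primes denote derivatives in angular coordinates on $G$, and brackets are taken at fixed $z$. The following result is proved in appendix C.

**Proposition 2.** *Let $\sigma_N$ have sharp densities $\bar a$, with $\bar a$ regular. For every $n\ge1$ there are $C_n,\lambda_n>0$ such that, for $0<\lambda\le\lambda_n$,*

$$
\limsup_{N\to\infty}\Big|\frac1N\operatorname{Tr}\sigma_N(\tilde H-H_0)+\beta^{-1}\sum_{j=1}^n\lambda^j\phi_j(\bar a)\Big|\le C_n\lambda^{n+1}.\tag{9}
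$$

For $\Omega=\{0,\pm\omega\}$ this gives, as $N\to\infty$ (see appendix E),

$$
\begin{aligned}
\frac1N\operatorname{Tr}\sigma_N(\tilde H-H_{\rm RWA})={}&-2\lambda s_\omega|\xi_\omega|+\lambda^2\frac{\sinh\beta\omega-\beta\omega}{\beta\omega^2}[\xi_\omega,\xi_{-\omega}]\\
&+2\lambda^2\frac{\partial s_\omega}{\partial\omega}|\xi_\omega|\operatorname{Re}\frac{[\xi_0,\xi_\omega]}{\xi_\omega}+O(\lambda^3),
\end{aligned}\tag{10}
$$

with all densities evaluated at $\bar a$. In contrast to (1), the second-order term can have either sign.

Since $\operatorname{Tr}\sigma_N\tilde H=\operatorname{Tr}(\mathcal P\sigma_N)\tilde H$, formula (9) gives the energy part of the observable non-equilibrium free energy of [1].

## 4. Information loss and hidden free energy

The information loss of [1] and the free energy hidden in the state $\tilde\rho_\beta$ are

$$
\Delta S=S(\tilde\rho_\beta)-S(\rho_\beta)=S(\rho_\beta\|\tilde\rho_\beta),\qquad\Delta F=\beta^{-1}S(\tilde\rho_\beta\|\rho_\beta).
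$$

For a fixed system, it is shown in [1] that both $\Delta S$ and $\beta\Delta F$ equal $\Sigma+O(\lambda^3)$, where

$$
\Sigma=\beta\lambda^2\sum_{\omega>0}\frac{1-e^{-\beta\omega}}{\omega}\langle D_\omega D_\omega^\dagger\rangle_0 .
$$

Here $\langle\cdot\rangle_0$ is the Gibbs average for $H_0$. For large systems only the sum of these two relations survives (see appendix D).

**Proposition 3.** *Let $H_0$ be a sum of one-spin terms. There are $C,\lambda_0>0$, depending only on $d,k,J,\beta,\Omega$, such that for $|\lambda|\le\lambda_0$ and all $N$*

$$
|\Delta S+\beta\Delta F-2\Sigma|\le C|\lambda|^3N,\qquad\Delta S\le\frac r2\ln(1+\lambda^2N)+C.\tag{11}
$$

*Suppose also that $\langle D_\omega D_\omega^\dagger\rangle_0\ge\nu N$ for some $\nu>0$ and all positive $\omega\in\Omega$. Then, with $C$ and $\lambda_0$ depending also on $\nu$,*

$$
\Big|\Delta S-\frac r2\ln(1+\lambda^2N)\Big|\le C.\tag{12}
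$$

In the thermodynamic limit, therefore, $\Delta S/N\to0$ and $\beta\Delta F/N=2\Sigma/N+O(\lambda^3)$.

## 5. Mean force Hamiltonian

Divide the spins into a subsystem $A$ of $N_A$ spins and a reservoir $B$, with $H_0=H_A+H_B$. As in [1], define

$$
e^{-\beta\tilde H_{\rm mf}}=\frac{\operatorname{Tr}_B\mathcal Pe^{-\beta H}}{\operatorname{Tr}_Be^{-\beta H_B}}.
$$

Let $\langle\cdot\rangle_B$ be the partial Gibbs average for $H_B$, and put $K^A_z=\langle K_z\rangle_B$. The resummation holds with an error independent of the reservoir size (see appendix B).

**Proposition 4.** *Let $H_0$ be a sum of one-spin terms and let $0<\eta\le1$. There is a real number $E_B$ such that*

$$
\Big\|\tilde H_{\rm mf}-E_B-H_A-\lambda\langle D_0\rangle_B+\beta^{-1}\operatorname{Op}\Big(\ln\int_Ge^{-\beta\lambda\check K^A_z}dz\Big)\Big\|\le4\beta^{-1}\eta^2N_A,
$$

*where symbols and $\operatorname{Op}$ refer to the spins of $A$.*

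## 6. Examples

We consider two-level systems with $n_i=\sigma_i^+\sigma_i^-$. For a product state $\sigma^{\otimes N}$ we write $\alpha=\operatorname{Tr}\sigma\sigma^-$ and $u=\operatorname{Tr}\sigma(1-2n)$, and assume $\alpha\ne0$. The calculations are in appendix E.

### 6.1. Two-level systems in transverse field

Let $H=\omega\sum_in_i+\lambda\sum_i(\sigma_i^++\sigma_i^-)$, with $\omega>0$ and $N$ even. Here $H_{\rm RWA}=H_0$. The symmetric state with $N/2$ excitations is an eigenvector of $\tilde H-H_0$ with eigenvalue

$$
-\beta^{-1}\ln P_{N/2}(1+2b^2),\qquad b=\frac{\lambda\sinh\big(\beta\sqrt{\omega^2/4+\lambda^2}\big)}{\sqrt{\omega^2/4+\lambda^2}},\tag{13}
$$

where $P_{N/2}$ is a Legendre polynomial. Consequently, the radius of convergence of the series (1) is at most $(j_{0,1}+o(1))/(\beta s_\omega N)$, where $j_{0,1}$ is the first positive zero of the Bessel function $J_0$.

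In a product state, (10) becomes

$$
-2\lambda s_\omega|\alpha|+\lambda^2u\,\frac{\sinh\beta\omega-\beta\omega}{\beta\omega^2}+O(\lambda^3).
$$

By the law of large numbers for $\check D_\omega/N$, the Bessel term in (6) has limiting density exactly $-2\lambda s_\omega|\alpha|$. Taking $u\ne0$ shows that the order $\lambda^2N$ in (3) is attained.

### 6.2. Ring of interacting two-level systems

For $N\ge3$ and $\lambda>0$ let

$$
H=\sum_i\omega_in_i+\lambda\sum_i(\sigma_i^++\sigma_i^-)(\sigma_{i+1}^++\sigma_{i+1}^-).
$$

1) Off-resonance case: the $\omega_i$ are uniformly bounded and rationally independent. Then (3) gives $\tilde H=H_{\rm RWA}+O(\lambda^2N)$. The RWA is correct to first order, uniformly in $N$.

2) Resonance case: all $\omega_i=\omega_a>0$. In a product state, as $N\to\infty$,

$$
\frac1N\operatorname{Tr}\sigma^{\otimes N}(\tilde H-H_0)=2\lambda|\alpha|^2\Big(1-\frac{\sinh\beta\omega_a}{\beta\omega_a}\Big)+O(\lambda^2).\tag{14}
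$$

The RWA gives $2\lambda|\alpha|^2$, which has the opposite sign. The losses are

$$
\Delta S=\frac12\ln(1+\lambda^2N)+O(1),\qquad\frac{\Delta F}N=\frac{\lambda^2}{\omega_a}\tanh\frac{\beta\omega_a}2+O\Big(\lambda^3+\frac{\ln N}N\Big).\tag{15}
$$

## 7. Conclusions

We have calculated the effective Hamiltonian for averaged observables at weak coupling and arbitrary system size. In the thermodynamic limit its expansion is generated by (8), and counter-rotating terms contribute in the first order. The finite-size relation $\Delta S\approx\beta\Delta F$ is replaced by (11) and (12).

The results concern finite-dimensional spins, and the admissible coupling decreases with temperature through (2). We do not claim convergence of the series in proposition 2. At non-regular points, such as those where all counter-rotating densities vanish, proposition 1 still applies, but the higher-order coefficients remain to be found.

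## Appendix A. Two estimates uniform in system size

The ordered exponential of $Y(\tau)$ over an interval is the final value of the solution of $U'=YU$ with initial value $I$. Put $Q=2d-1$, which is the trace norm of $(d+1)|x\rangle\langle x|-I$.

**Lemma 1.** *Let $Y_L(\tau)$ be piecewise continuous operators on sets of at most $k$ spins, not necessarily Hermitian. Put $y_L=\int\|Y_L\|d\tau$ and suppose*

$$
\max_i\sum_{L\ni i}y_L\le\frac{\eta}{3(4Q)^k},\qquad0<\eta\le1.
$$

*Let $\varphi(X)=\operatorname{Tr}X\bigotimes_iq_i$, where $\operatorname{Tr}q_i=1$ and $\|q_i\|_1\le Q$. Let $\Xi_\Lambda$ be the value of $\varphi$ on the ordered exponential of $\sum_{L\subset\Lambda}Y_L$. Then $\Xi_\Lambda\ne0$, and $|\Xi_\Lambda/\Xi_{\Lambda\setminus i}-1|\le1/2$ for $i\in\Lambda$. The principal logarithm $\ell_{\Lambda,i}$ of this ratio satisfies*

$$
|\ell_{\Lambda,i}|\le\eta\ln2,\qquad\Big|\ell_{\Lambda,i}-\sum_{L:\,i\in L\subset\Lambda}\int\varphi(Y_L)d\tau\Big|\le2\eta^2\ln2.\tag{A.1}
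$$

**Proof.** For a family $\gamma$ of sets, let $\bar\gamma$ be their union. Let $U(\gamma)$ be the sum of the Dyson terms in which exactly the sets of $\gamma$ occur. Then

$$
|\varphi(U(\gamma))|\le Q^{|\bar\gamma|}\prod_{L\in\gamma}(e^{y_L}-1)\le Q^{|\bar\gamma|}\prod_{L\in\gamma}2y_L.
$$

The number $\varphi(U(\gamma))$ factorizes over the connected components of $\gamma$, where two sets are adjacent if they intersect. Separating the component that covers $i$ gives

$$
\Xi_\Lambda=\Xi_{\Lambda\setminus i}+\sum_{\gamma\text{ connected},\ i\in\bar\gamma\subset\Lambda}\varphi(U(\gamma))\,\Xi_{\Lambda\setminus\bar\gamma}.
$$

We use induction on $|\Lambda|$, starting from $\Xi_\emptyset=1$. The induction hypothesis gives $|\Xi_{\Lambda\setminus\bar\gamma}/\Xi_{\Lambda\setminus i}|\le2^{|\bar\gamma|-1}$, so

$$
\Big|\frac{\Xi_\Lambda}{\Xi_{\Lambda\setminus i}}-1\Big|\le\frac12\sum_\gamma\prod_{L\in\gamma}b_L,\qquad b_L=2(2Q)^ky_L,\qquad\sum_{L\ni i}b_L\le\frac23\,2^{-k}.
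$$

Let $t_n-1$ be the maximum over $i$ of $\sum_\gamma\prod_{L\in\gamma} b_L$, restricted to connected families that cover $i$ and have at most $n$ sets. Thus $t_0=1$. Remove from such a family all sets containing $i$. Each remaining component meets a removed set, and different components do so at different sites. Therefore

$$
t_{n+1}\le\max_i\prod_{L\ni i}(1+b_Lt_n^k)\le\exp\big(\tfrac23(t_n/2)^k\big).
$$

Since $e^{2/3}<2$, all $t_n\le2$. This closes the induction.

Now replace $Y_L$ by $\zeta Y_L$ with complex $|\zeta|\le1/\eta$. Then $\ell_{\Lambda,i}(\zeta)$ is analytic, vanishes at $0$ and is bounded by $\ln2$. The Schwarz lemma gives the first bound in (A.1), and also $|\ell_{\Lambda,i}'(0)|\le\eta\ln2$. The function $\ell_{\Lambda,i}(\zeta)-\zeta\ell'_{\Lambda,i}(0)$ is bounded by $2\ln2$ and vanishes to second order. The Schwarz lemma then gives the second bound. ∎

**Lemma 2.** *Let $w(x)>0$ be continuous, with $w(x)\le e^\delta w(x')$ whenever $x$ and $x'$ differ at one site. Then*

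$$
\|\ln\operatorname{Op}(w)-\operatorname{Op}(\ln w)\|\le N(2\cosh\delta-2).
$$

**Proof.** For positive definite matrices $A,B$ put

$$
\mathcal L_B(X)=\int_0^\infty(B+t)^{-1}X(B+t)^{-1}dt,\qquad E(A,B)=\ln B+\mathcal L_B(A-B)-\ln A.
$$

The integral representation of the logarithm and the resolvent identity give

$$
E(A,B)=\int_0^\infty(B+t)^{-1}(A-B)(A+t)^{-1}(A-B)(B+t)^{-1}dt.
$$

Suppose $e^{-\delta}B\le A\le e^\delta B$, and put $V=B^{-1/2}AB^{-1/2}$. Then

$$
0\le(A-B)(A+t)^{-1}(A-B)\le B^{1/2}(V+V^{-1}-2)B^{1/2}\le(2\cosh\delta-2)B.
$$

Since $\mathcal L_B(B)=I$, we obtain

$$
0\le E(A,B)\le2\cosh\delta-2.\tag{A.2}
$$

Write $\operatorname{Op}=\Phi_N\cdots\Phi_1$, where $\Phi_jA=d\int A\otimes|x_j\rangle\langle x_j|\,dx_j$ acts on matrix-valued functions. Each $\Phi_j$ is positive and unital. Put $w_0=w$ and $w_j=\Phi_jw_{j-1}$. By positivity, $w_{j-1}$ inherits the ratio bound in $x_j$ as an operator inequality.

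Fix $x_{j+1},\dots,x_N$, and let $B$ be the value of $w_{j-1}$ at any one $x_j$. Since $\Phi_j\mathcal L_B=\mathcal L_{B\otimes I}\Phi_j$,

$$
\ln w_j-\Phi_j\ln w_{j-1}=\Phi_jE(w_{j-1},B)-E(w_j,B\otimes I).
$$

Both terms on the right satisfy (A.2), so their difference has norm at most $2\cosh\delta-2$. Apply $\Phi_N\cdots\Phi_{j+1}$ and sum over $j$. ∎

## Appendix B. Resummation of effective Hamiltonian

Let $W_z$ be the ordered exponential of $-\lambda\sum_\omega z_\omega e^{-\tau\omega}D_\omega$ over $[-\beta/2,\beta/2]$. Differentiating $e^{\tau H_0}e^{-(\tau+\beta/2)H}e^{\beta H_0/2}$ shows that

$$
W_1=e^{\beta H_0/2}e^{-\beta H}e^{\beta H_0/2}.
$$

For $z_\omega=e^{-i\omega t}$ we have $W_z=e^{iH_0t}W_1e^{-iH_0t}$. Hence every $W_z$ is positive definite and $\mathcal PW_1=\int_GW_zdz$. This operator commutes with $H_0$, so

$$
\tilde H=H_0-\beta^{-1}\ln\int_GW_z\,dz.\tag{B.1}
$$

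This is a symmetrized form of the representation used in [1].

**Proof of proposition 1.** By (2), lemma 1 applies to $W_z$ with $\varphi(X)=\check X(x)$. The sum $\sum_i\ell_{\{1,\dots,i\},i}$ is a logarithm of the real number $\check W_z(x)$. It is continuous in $\lambda$ and vanishes at $\lambda=0$, so it is real. Thus $\check W_z>0$, and (A.1) gives

$$
|\ln\check W_z+\beta\lambda(\check D_0+\check K_z)|\le2\eta^2N\ln2.\tag{B.2}
$$

The number $\Xi_{\{1,\dots,N\}\setminus i}$ does not depend on $x_i$. By (A.1), changing $x_i$ therefore multiplies $\check W_z$ by at most $e^\delta$, where $\delta=2\eta\ln2$. The same holds for $w=\int_G\check W_zdz$.

Since $2\cosh\delta-2\le\frac94\eta^2$ for $\eta\le1$, lemma 2 gives

$$
\Big\|\ln\int_GW_zdz-\operatorname{Op}(\ln w)\Big\|\le\tfrac94\eta^2N.
$$

By (B.2), $\ln w$ differs from $-\beta\lambda\check D_0+\ln\int_Ge^{-\beta\lambda\check K_z}dz$ by at most $2\eta^2N\ln2$. As $\frac94+2\ln2<4$, (3) follows from (B.1).

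To prove (4), note that $\sum_\omega s_\omega|\check D_\omega|\le Q^kJN$. Therefore

$$
\beta|\lambda|\,|\check K_{zz'}-\check K_z|\le\frac{\eta N}{12}\max_\omega|z'_\omega-1|.
$$

Divide the $m$-dimensional torus containing $G$ into $p^m$ equal boxes, where $p=\lceil1/\eta\rceil\le2/\eta$. One box meets $G$ in a set of Haar measure at least $p^{-m}$. By translation invariance, the set $\{z'\in G:\max_\omega|z'_\omega-1|\le2\pi/p\}$ has at least this measure. Integrating over its translate by a maximizer gives

$$
0\le\max_z(-\beta\lambda\check K_z)-\ln\int_Ge^{-\beta\lambda\check K_z}dz\le\frac\pi6\eta^2N+m\ln\frac2\eta.
$$

Together with (3), this proves (4).

Finally, let $M$ be the left side of (5). Positivity of $\operatorname{Op}$ gives $\lambda K_z\ge-M$ for all $z$. For any state $\sigma$, the function $M+\lambda\operatorname{Tr}\sigma K_z$ is non-negative on $G$ and has mean $M$. Its Fourier coefficients are bounded by $M$, so $|\lambda|s_\omega|\operatorname{Tr}\sigma D_\omega|\le M$ for $\omega\neq0$. The numerical radius of an operator is at least half its norm, which proves (5). ∎

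**Proof of proposition 4.** We may assume $[H_0,D_{\omega,L}]=-\omega D_{\omega,L}$ for each $L$. Indeed, for a one-spin $H_0$, projection on a Bohr frequency preserves supports and does not increase norms.

The operator $\langle\mathcal PW_1\rangle_B$ commutes with $H_A$. Hence

$$
\tilde H_{\rm mf}=H_A-\beta^{-1}\ln\int_G\langle W_z\rangle_B\,dz.
$$

Apply lemma 1 with $q_i$ as before for $i\in A$, and with $q_i$ the one-spin Gibbs state for $i\in B$. The number $\Xi_B$ is positive. It does not depend on $z$, because the reservoir state is invariant under the free dynamics.

Now repeat the proof of (3), starting from $\Xi_B$ and adding the $N_A$ sites of $A$ one at a time. The first-order terms with $L\subset B$ vanish for $\omega\ne0$ and are scalars for $\omega=0$. These scalars and $\ln\Xi_B$ are absorbed in $E_B$. ∎

## Appendix C. Expansion to all orders

In appendices C and D, $C$ denotes positive constants independent of $N$ and $\lambda$, which may change between formulae.

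Call a sequence of operators *few-body* if it has decompositions $Y=\sum_{1\le|L|\le k'}Y_L$ in which $k'$ and the strength $\max_i\sum_{L\ni i}\|Y_L\|$ are bounded in $N$. Then $\sum_L\|Y_L\|\le CN$. Such sequences include $NI$ and are closed under linear combinations, commutators and the product $(Y,Y')\mapsto YY'/N$. In particular, each $A_i$ is few-body.

**Lemma 3.** *Let $T(\lambda)$ be the ordered exponential over $[0,1]$ of $Y(\tau)=\sum_{j=1}^n\lambda^jY_j(\tau)$, where the $Y_j(\tau)$ are few-body uniformly in $\tau$. Suppose $T=I+O(\lambda^{n+1})$ at each fixed $N$. Then*

$$
\|T^{\pm1}\|\le e^{C|\lambda|^{n+1}N}\qquad(|\lambda|\le\lambda_0),
$$

*where $C$ and $\lambda_0$ depend only on $n$ and the few-body bounds.*

**Proof.** Let $U(\tau)$ be the ordered exponential over $[0,\tau]$. Then

$$
T^{-1}\partial_\lambda T=\int_0^1U(\tau)^{-1}\,\partial_\lambda Y(\tau)\,U(\tau)\,d\tau.
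$$

Expand the integrand in nested commutators. For complex $|\lambda|\le1$, the strength of $Y$ is at most $J'|\lambda|$ for some constant $J'$. Before the $j$th commutator, each term acts on at most $jk'$ spins. This commutator therefore multiplies the sum of the norms of the terms by at most $2jk'J'|\lambda|$.

The $l$-fold commutator is thus bounded by $CN\,l!\,(2k'J'|\lambda|)^l$. Its integration domain has volume at most $1/l!$. It follows that $\|T^{-1}\partial_\lambda T\|\le CN$ in a complex disc independent of $N$.

This analytic function vanishes to order $n$ at zero. By the Schwarz lemma its norm is at most $C|\lambda|^nN$. Gronwall's inequality for $T$ and $T^{-1}$ completes the proof. ∎

**Proof of proposition 2.** We bound the logarithm in (B.1) between two polynomials in the operators $A_i/N$.

*Step 1: polynomial bounds.* Let $\mathbb X$ be the compact set of all $a$ with $|a_i|\le\sup_N\|A_i\|/N$ for every $i$. Let $\mathcal R^n_z$ be the truncation of $\mathcal R_z$ at order $\lambda^n$. Collect in a finite vector $y$ the differences $a_i-\bar a_i$ for all coordinates occurring in $\mathcal R_z^n[\phi]$ or in $\phi_j,\kappa_{j,z}$ with $j\le n$.

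By regularity, compactness of $G$ and the implicit function theorem, $\max_z\lambda^{-1}\mathcal R^n_z[\phi]$ is analytic near $(y,\lambda)=(0,0)$. Equation (8) then gives, for some $y_0>0$ and all small $\lambda>0$,

$$
\big|\max_z\mathcal R_z^n[\phi]\big|\le C\lambda^{n+1}\qquad(|y|\le y_0).\tag{C.1}
$$

Let $p_j$ be the Taylor polynomial of $\phi_j$ of degree $2n-1$ in $y$. The function $\max_z\kappa_{1,z}$ equals $\phi_1$ near $y=0$ and is bounded on $\mathbb X$. We can therefore choose $M$ with

$$
\big|\max_z\kappa_{1,z}-p_1\big|\le(M-1)|y|^{2n}\quad\text{on }\mathbb X.\tag{C.2}
$$

Put $\psi^\pm=\sum_{j=1}^n\lambda^jp_j\pm\lambda M|y|^{2n}$. We claim that there is $C_*>0$ such that, for small $\lambda$ and everywhere on $\mathbb X$,

$$
\max_z\mathcal R_z^n[\psi^+]\le C_*\lambda^{n+1},\qquad\max_z\mathcal R_z^n[\psi^-]\ge-C_*\lambda^{n+1}.\tag{C.3}
$$

First let $|y|\ge y_0$. We have

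$$
\max_z\mathcal R^n_z[\psi^\pm]=\lambda\big(\max_z\kappa_{1,z}-p_1\mp M|y|^{2n}\big)+O(\lambda^2).
$$

By (C.2), for small $\lambda$ this is negative for $\psi^+$ and positive for $\psi^-$.

Now let $|y|\le y_0$. The differences $e_j=\psi_j^\pm-\phi_j$ vanish to order $2n$ at $y=0$, and $\pm e_1\ge|y|^{2n}$. Each term of order $\lambda^j$ in $\mathcal R_z^n[\psi^\pm]-\mathcal R_z^n[\phi]$ contains some $e_l$ and at most $j-1$ brackets. A bracket lowers the order of vanishing by at most one, and any new coordinates it introduces are bounded on $\mathbb X$. Hence, uniformly in $z$,

$$
\big|\mathcal R_z^n[\psi^\pm]-\mathcal R_z^n[\phi]+\lambda e_1\big|\le C\sum_{j=2}^n\lambda^j|y|^{2n-j+1}\le\lambda|y|^{2n}+C\lambda^{2n+1}.
$$

The last step is Young's inequality. With (C.1), this proves (C.3).

*Step 2: passage to operators.* For a polynomial $p$, put $\hat p=Np(A_1/N,A_2/N,\dots)$ with symmetrized products. This is a few-body sequence. Exchanging adjacent factors in a monomial changes it by $N^{-1}$ times a few-body sequence. By the Leibniz rule, $[\hat p,\hat q]-\widehat{[p,q]}$ is of the same form. Commutators with few-body sequences preserve this form, so the statement extends to nested brackets.

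Let $\psi$ be $\psi^+$ or $\psi^-$. Let $R_z$ be the Taylor polynomial of degree $n$ in $\lambda$ of $\ln(e^{-\hat\psi/2}W_ze^{-\hat\psi/2})$. Its coefficients are Hermitian. By the Magnus and BCH formulae, they are trigonometric polynomials in $z$ with few-body coefficients, and

$$
\big\|R_z-\widehat{\mathcal R_z^n[\psi]}\big\|\le C.\tag{C.4}
$$

The positive definite operator $T=e^{-R_z/2}e^{-\hat\psi/2}W_ze^{-\hat\psi/2}e^{-R_z/2}$ equals $I+O(\lambda^{n+1})$ at fixed $N$. Concatenating its five factors expresses it as one ordered exponential. Lemma 3 applies uniformly in $z$ and gives

$$
e^{-C\lambda^{n+1}N}e^{\hat\psi/2}e^{R_z}e^{\hat\psi/2}\le W_z\le e^{C\lambda^{n+1}N}e^{\hat\psi/2}e^{R_z}e^{\hat\psi/2}.\tag{C.5}
$$

*Step 3: averaging.* Fix a small $\lambda$. Consider the C\*-algebra of bounded operator sequences modulo those tending to zero in norm. In it, the sequences $A_i/N$ commute, and their joint spectrum lies in $\mathbb X$. By (C.4), $R_z/N$ represents the function $\mathcal R_z^n[\psi]$. The maps $z\mapsto R_z/N$ are equicontinuous. Thus the resulting bounds are uniform in $z$, and integration over $G$ commutes with passage to the quotient.

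For $\psi^+$, (C.3) gives $R_z\le2C_*\lambda^{n+1}N$ for all $z$ and all large $N$. Hence $\int_Ge^{R_z}dz\le e^{2C_*\lambda^{n+1}N}$.

For $\psi^-$, choose a continuous $\chi:\mathbb R\to[0,1]$ that is positive exactly on $(-2C_*\lambda^{n+1},\infty)$. By (C.3), the continuous function $\int_G\chi(\mathcal R_z^n[\psi^-])dz$ is strictly positive on the compact set $\mathbb X$. So there is $c_\lambda>0$ with $\int_G\chi(R_z/N)dz\ge c_\lambda$ for all large $N$. Consequently,

$$
\int_Ge^{R_z}dz\ge e^{-2C_*\lambda^{n+1}N}\int_G\chi(R_z/N)dz\ge c_\lambda e^{-2C_*\lambda^{n+1}N}.
$$

Integrate (C.5) over $G$ and use operator monotonicity of the logarithm. For all large $N$,

$$
\hat\psi^--C\lambda^{n+1}N+\ln c_\lambda\le\ln\int_GW_zdz\le\hat\psi^++C\lambda^{n+1}N.
$$

Sharpness of the densities and the Cauchy–Schwarz inequality give

$$
N^{-1}\operatorname{Tr}\sigma_N\hat\psi^\pm\to\psi^\pm(\bar a)=\sum_{j=1}^n\lambda^j\phi_j(\bar a).
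$$

Now (9) follows from (B.1). ∎

## Appendix D. Estimates for the losses

**Proof of proposition 3.** Put $\mu_\omega=\operatorname{Tr}\rho_\beta D_\omega$. Since $\mathcal P$ is self-adjoint and $\mathcal PH=H_{\rm RWA}$,

$$
\Delta S+\beta\Delta F=\beta\operatorname{Tr}(\tilde\rho_\beta-\rho_\beta)H=-\beta\lambda\sum_{\omega\ne0}\mu_\omega.\tag{D.1}
$$

Let $X$ be the real or imaginary part of $D_\omega$, with $\omega\ne0$. The state $\langle\cdot\rangle_0$ is a product state, and $e^{\beta H_0}e^{-\beta H}e^{\zeta X}$ is an ordered exponential. By lemma 1, $\ln\langle e^{\beta H_0}e^{-\beta H}e^{\zeta X}\rangle_0$ is analytic and bounded by $N$ in a polydisc in $(\lambda,\zeta)$ independent of $N$.

Its first two $\zeta$-derivatives at zero are the mean and variance of $X$ in $\rho_\beta$. Since $\langle D_\omega\rangle_0=0$, Cauchy's estimates give $\operatorname{Var}X\le CN$, $|\mu_\omega|\le C|\lambda|N$ and

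$$
\mu_\omega=-\lambda\int_0^\beta e^{\tau\omega}d\tau\,\langle D_\omega^\dagger D_\omega\rangle_0+O(\lambda^2N)=-\lambda\frac{1-e^{-\beta\omega}}\omega\langle D_\omega D_\omega^\dagger\rangle_0+O(\lambda^2N).\tag{D.2}
$$

Substitution in (D.1) proves the first bound in (11).

Next, put $\rho_z=Z^{-1}\exp(-\beta H_0-\beta\lambda\sum_\omega z_\omega D_\omega)$. These states all have entropy $S(\rho_\beta)$, and their average is $\tilde\rho_\beta$. Use the Euclidean distance on $G\subset\mathbb C^m$, and let $G_\epsilon=\{z:|z-1|\le\epsilon\}$ with $\epsilon\le1$. Its measure is at least $\epsilon^r/C$. It is invariant under $z\mapsto\bar z$, so the mean of $z_\omega-1$ over it is $O(\epsilon^2)$.

Operator monotonicity and concavity of the logarithm give

$$
\ln\tilde\rho_\beta\ge\ln|G_\epsilon|+|G_\epsilon|^{-1}\int_{G_\epsilon}\ln\rho_z\,dz.
$$

Since $S(\rho_\beta\|\rho_z)=\beta\lambda\sum_{\omega\ne0}(z_\omega-1)\mu_\omega$, we obtain

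$$
\Delta S\le-r\ln\epsilon+C+C\epsilon^2\lambda^2N.
$$

Choosing $\epsilon=(1+\lambda^2N)^{-1/2}$ proves the second bound in (11).

For the lower bound, let $\lambda\neq0$ and draw $z$ uniformly from $G$. Measure $\rho_z$ with the coherent-state measurement defining $\operatorname{Op}$, and call the outcome $x$. The Holevo bound [19] states that the mutual information satisfies

$$
I(z:x)\le S\Big(\int_G\rho_zdz\Big)-\int_GS(\rho_z)dz=\Delta S.
$$

Given $z$, the variable $\check D_\omega(x)$ has mean $\bar z_\omega\mu_\omega$ and variance at most $CN$. Indeed, the variance bound above holds uniformly for $\rho_z$. Also, $\|\operatorname{Op}(\check X^2)-X^2\|\le CN$, because only pairs of overlapping terms contribute to this difference.

Under the additional hypothesis, (D.2) gives $|\mu_\omega|\ge|\lambda|N/C$ for small $\lambda$. Let $\hat z(x)$ be a point of $G$ nearest to $(\overline{\check D_\omega(x)/\mu_\omega})_{\omega>0}$. Then $\mathbb E|\hat z-z|^2\le C/(\lambda^2N)$.

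Apply the inequality $S(P\|P')\ge\mathbb E_Pf-\ln\mathbb E_{P'}e^f$ to the joint law of $(z,x)$ and the product of its marginals, with $f=-\lambda^2N|\hat z-z|^2$. This gives

$$
I(z:x)\ge-C-\ln\int_Ge^{-\lambda^2N|z-1|^2}dz\ge\frac r2\ln(1+\lambda^2N)-C,
$$

which proves (12). ∎

## Appendix E. Explicit calculations

*One frequency.* Evaluating (7) for $\Omega=\{0,\pm\omega\}$ gives

$$
\kappa_{1,z}=-\beta\xi_0-2\beta s_\omega\operatorname{Re}(z_\omega\xi_\omega),
$$

$$
\kappa_{2,z}=-\frac{\sinh\beta\omega-\beta\omega}{\omega^2}[\xi_\omega,\xi_{-\omega}]+2\beta\frac{\partial s_\omega}{\partial\omega}\operatorname{Re}\big(z_\omega[\xi_0,\xi_\omega]\big).
$$

The maximum of $\kappa_{1,z}$ is at $z_\omega=-|\xi_\omega|/\xi_\omega$. Substitution in (9) gives (10).

*Transverse field.* Here $D_0=0$ and $D_\omega=\sum_i\sigma_i^-$. In a product state, $\xi_\omega=\alpha$ and $[\xi_\omega,\xi_{-\omega}]=u$.

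The one-spin matrix $e^{\beta\omega/2}e^{-\beta(\omega n+\lambda\sigma^++\lambda\sigma^-)}$ has determinant one and off-diagonal entries $-b$. The product of its diagonal entries is therefore $1+b^2$. The expectation of its $N$th tensor power in the symmetric state with $N/2$ excitations is

$$
\sum_l\binom{N/2}{l}^2b^{2l}(1+b^2)^{N/2-l}=P_{N/2}(1+2b^2).
$$

The operator $\mathcal Pe^{-\beta H}$ commutes with permutations and with the excitation number. So this state is an eigenvector, which proves (13).

The largest zero of $P_{N/2}$ is $\cos\vartheta_N$, where $N\vartheta_N/2\to j_{0,1}$ by the Mehler–Heine formula. Since $b=\beta s_\omega\lambda+O(\lambda^3)$, the eigenvalue of $\mathcal Pe^{-\beta H}$ vanishes at $\lambda=\pm i(j_{0,1}+o(1))/(\beta s_\omega N)$. It cannot vanish inside the disc of convergence of the series for $\tilde H$.

*Ring, off-resonance case.* Under time averaging, the phases $e^{-i\omega_it}$ are independent and uniform. The function $\beta\lambda\check K_z$ has mean zero, and changing one phase changes it by at most $\eta/6$. The bounded differences estimate [15] states that $\ln\mathbb Ee^{f-\mathbb Ef}\le\frac18\sum_ic_i^2$ if changing the $i$th independent variable changes $f$ by at most $c_i$. With Jensen's inequality, this places the logarithm in (3) between $0$ and $\eta^2N/288$.

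*Ring, resonance case.* Here $\omega=2\omega_a$ and

$$
D_0=\sum_i(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+),\qquad D_\omega=\sum_i\sigma_i^-\sigma_{i+1}^-.
$$

Thus $\xi_0=2|\alpha|^2$ and $\xi_\omega=\alpha^2$, which gives (14). Moreover, $\langle D_\omega D_\omega^\dagger\rangle_0=N(1+e^{-\beta\omega_a})^{-2}$, so

$$
\Sigma=\frac{N\beta\lambda^2}{2\omega_a}\tanh\frac{\beta\omega_a}2.
$$

Proposition 3 with $r=1$ gives (15).
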